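\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\clt}[1]{\lVert #1\rVert_{\mathrm{clt}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}

\title{The bounded central limit theorem in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the bounded central limit theorem and the central limit theorem are equivalent in a separable Banach space if and only if the space has cotype $2$. This solves a problem recorded by Ledoux and Talagrand. In every space without cotype $2$ we construct a symmetric pregaussian random variable whose normalised sums are bounded in probability, although no subsequence of them converges weakly. We also determine the effect of moment assumptions. Below the second moment they do not change the answer, and under a moment of order $p\ge 2$ the two properties are equivalent precisely when an inequality of Rosenthal type holds.
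\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a random variable with values in a separable Banach space $(U,\norm{\cdot})$, and let $S_n=S_n(X)$ be the sum of $n$ independent copies of $X$. One says that $X$ satisfies the \emph{central limit theorem} (CLT) if the sequence
\begin{align}\label{eq.sums}
 \Big(\frac{S_n}{\sqrt n}\Big)_{n\in\N}
\end{align}
converges weakly, and that it satisfies the \emph{bounded CLT} if this sequence is bounded in probability. Accounts of the subject are given in the monographs of Araujo and Gin\'e \cite{AG} and of Ledoux and Talagrand \cite{LT}.

In finite dimensions there is no difference between the two notions: each of them holds if and only if
\begin{align*}
 \E\norm{X}^2<\infty\qquad\text{and}\qquad \E X=0.
\end{align*}
The same is true in Hilbert spaces. In spaces of cotype $2$ the moment condition has to be replaced by the requirement that $X$ is pregaussian, that is, that its covariance is the covariance of a Gaussian random variable; see Chobanjan and Tarieladze \cite{CT} and Jain \cite{Jain}. The bounded CLT still implies the CLT in these spaces.

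This implication does not survive in general. Pisier and Zinn \cite{PZ} showed that it fails in $L^p$ for $2<p<\infty$, although these spaces are uniformly convex and have type $2$. The characterisation of the Banach spaces in which the bounded CLT and the CLT are equivalent is recorded as an open problem in \cite[Chapter 10]{LT}.

It is known that every space without cotype $2$ carries a pregaussian random variable which fails the CLT; see \cite[Theorem 10.7]{LT}, and Aldous \cite{Aldous} for a related characterisation of Hilbert spaces. This gives no upper bound for the sequence \eqref{eq.sums}. In $L^p$ such a bound comes from Rosenthal's inequality \cite{Rosenthal}. But a space without cotype $2$ need not contain the spaces $\ell^p_m$ uniformly for any $p>2$, so that the examples in $L^p$ cannot be transferred to it.

In this paper we show that the two properties are equivalent exactly in the spaces of cotype $2$ (Theorem \ref{th.main}). In every other space there is a symmetric pregaussian random variable for which \eqref{eq.sums} is bounded in mean and has no weakly convergent subsequence. The construction also allows the order of growth of $\E\norm{S_n}$ to be prescribed (Theorem \ref{th.growth}). We then consider the same question for random variables subject to a moment condition (Theorems \ref{th.subquadratic} and \ref{th.moments}).

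Our method is to replace the sums by a compound Poisson process $Z$ and to study $t^{-1/2}\E\norm{Z(t)}$ as a function of $t$ and of the L\'evy measure. This function is monotone and subadditive in the L\'evy measure, and it can be shifted along the logarithmic time axis without changing the covariance. Failure of cotype $2$ provides L\'evy measures for which it is much larger at one time than at infinity. Nothing is known about its shape elsewhere, and the main step (Lemma \ref{le.plateau}) turns such a peak into a plateau of any prescribed length, with an absolute upper bound at all times. The plateaux are joined by a gliding hump argument. Comparison with the accompanying Poisson laws is a classical device, see \cite{AG}, and the norm \eqref{eq.clt-norm} used below is due to Pisier \cite{Pisier}.

All Banach spaces are real, and $\N=\{1,2,\dots\}$. The duality between $U$ and its dual $U^\ast$ is written $\pair{u}{u^\ast}$.

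\section{Preliminaries}

From now on $U$ is a separable Banach space. For a finite-dimensional subspace $F\subseteq U$ we define the seminorm
$$ q_F(u):=\inf_{f\in F}\norm{u-f},\qquad u\in U. $$
If $q$ is a continuous seminorm and $Y,Y'$ are independent and integrable with $\E Y'=0$, then Jensen's inequality gives
\begin{align}\label{eq.Jensen}
 \E\, q(Y)\le \E\, q(Y+Y').
\end{align}

\subsection{Sums of independent random variables}

The following standard lemma allows us to work with first moments.

\begin{lemma}\label{le.ui}
Let $X$ be symmetric, and let $(a_n)_{n\in\N}$ be positive numbers such that $a_{mn}\le m^\theta a_n$ for some $\theta\in(0,1)$ and all $m,n\in\N$. If $(S_n/a_n)_{n\in\N}$ is bounded in probability, then $(\norm{S_n}/a_n)_{n\in\N}$ is uniformly integrable. If moreover a subsequence $(S_{n_k}/a_{n_k})_{k\in\N}$ converges weakly, then
$$ \inf_F\,\sup_{k\in\N}\frac{\E\, q_F(S_{n_k})}{a_{n_k}}=0, $$
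where $F$ ranges over the finite-dimensional subspaces of $U$.
\end{lemma}

\begin{proof}
Choose $R$ such that $\PP(\norm{S_n}>Ra_n)\le\frac14$ for all $n$, and put $r:=\PP(\norm{S_n}>Rm^\theta a_n)$. The variable $S_{mn}$ is a sum of $m$ independent copies of $S_n$. L\'evy's inequality \cite[Proposition 2.3]{LT} therefore yields
$$ 1-(1-r)^m\le 2\,\PP(\norm{S_{mn}}>Rm^\theta a_n)\le\tfrac12, $$
whence $r\le 1/m$. Thus $\PP(\norm{S_n}>sa_n)=O(s^{-1/\theta})$ as $s\to\infty$, uniformly in $n$, which proves the first assertion. A weakly convergent sequence is tight, and every compact set lies within an arbitrarily small distance of a finite-dimensional subspace. Together with uniform integrability this gives the second assertion.
\end{proof}

For an integrable random variable $X$ we put
\begin{align}\label{eq.clt-norm}
 \clt{X}:=\sup_{n\in\N}\frac{\E\norm{S_n}}{\sqrt n}.
\end{align}
The bounded CLT holds if and only if $X$ is integrable, centred and $\clt X<\infty$. Indeed, suppose that $X$ satisfies the bounded CLT, and let $X'$ be an independent copy. Lemma \ref{le.ui} shows that $\clt{X-X'}<\infty$. Hence $X$ is integrable, it is centred by the law of large numbers, and $\clt X\le\clt{X-X'}$ by \eqref{eq.Jensen}.

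\subsection{Pregaussian random variables and cotype}\label{ss.pregaussian}

A random variable $X$ is \emph{pregaussian} if there is a centred Gaussian random variable $G$ in $U$ such that
$$ \E\pair{X}{u^\ast}=0\quad\text{and}\quad \E\pair{X}{u^\ast}^2=\E\pair{G}{u^\ast}^2\qquad\text{for all }u^\ast\in U^\ast. $$
In this case we write $\gamma(X):=\E\norm G$. If $X$ is centred, square integrable and takes its values in a finite-dimensional subspace, then $n^{-1/2}\E\norm{S_n}\to\gamma(X)$ by the classical CLT and uniform integrability.

\begin{lemma}\label{le.escape}
For every finite-dimensional subspace $F\subseteq U$ there is a constant $C_F$ such that every integrable pregaussian random variable $Y$ satisfies
$$ \E\norm Y\le 3\,\E\, q_F(Y)+C_F\,\gamma(Y). $$
\end{lemma}

\begin{proof}
Choose $u_1^\ast,\dots,u_m^\ast\in U^\ast$ of norm one such that $\norm f\le 2\max_i\abs{\pair f{u_i^\ast}}$ for all $f\in F$. If $f\in F$ is a nearest point to $u\in U$, then
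$$ \norm u\le q_F(u)+\norm f\le 3q_F(u)+2\sum_{i=1}^m\abs{\pair u{u_i^\ast}}. $$
It remains to note that $\E\abs{\pair Y{u_i^\ast}}\le(\E\pair Y{u_i^\ast}^2)^{1/2}\le\sqrt{\pi/2}\,\gamma(Y)$.
\end{proof}

The space $U$ has \emph{cotype $2$} if and only if there is a constant $C$ such that
\begin{align}\label{eq.cotype}
 \Big(\sum_{i=1}^m\norm{x_i}^2\Big)^{1/2}\le C\,\E\Big\|\sum_{i=1}^m g_ix_i\Big\|
\end{align}
for all $m\in\N$ and $x_1,\dots,x_m\in U$, where the $g_i$ are independent standard normal variables. The equivalence of \eqref{eq.cotype} with the usual definition by Rademacher sums is due to Maurey and Pisier \cite{MP}. A space of cotype $2$ contains no isomorphic copy of $c_0$.

\begin{theorem}[\cite{CT,Jain}; see {\cite[Theorem 10.7]{LT}}]\label{th.known}
If $U$ has cotype $2$, then every pregaussian random variable in $U$ satisfies the CLT.
\end{theorem}

Let $X$ be integrable and centred. Choose an increasing sequence $(\mathcal F_m)_{m\ge0}$ of finite $\sigma$-algebras generating $\sigma(X)$, with $\mathcal F_0$ trivial, and put $X^{(m)}:=\E(X\,|\,\mathcal F_m)$. Let $G_1,G_2,\dots$ be independent centred Gaussian random variables such that $G_j$ has the covariance of $X^{(j)}-X^{(j-1)}$. Since martingale differences are orthogonal,
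\begin{align}\label{eq.martingale}
 \gamma\big(X^{(l)}-X^{(m)}\big)=\E\Big\|\sum_{j=m+1}^l G_j\Big\|,\qquad 0\le m<l.
\end{align}
The variance of $\pair{\sum_{j\le m}G_j}{u^\ast}$ increases to $\E\pair X{u^\ast}^2$. By the It\^o--Nisio theorem \cite[Theorem 2.4]{LT} and the integrability of Gaussian random variables, $X$ is therefore pregaussian if and only if $\sum_jG_j$ converges in $L^1(\Omega;U)$. This leads to the following known fact; cf.\ \cite{PZ}.

\begin{lemma}\label{le.c0}
If $U$ contains no isomorphic copy of $c_0$, then every random variable satisfying the bounded CLT is pregaussian.
\end{lemma}

\begin{proof}
By conditioning, $\gamma(X^{(m)})\le\clt{X^{(m)}}\le\clt X$. Hence the partial sums of $\sum_jG_j$ are bounded in $L^1(\Omega;U)$. In a space not containing $c_0$, a series of independent symmetric random variables with this property converges almost surely, by the theorem of Hoffmann-J\o rgensen \cite{HJ} and Kwapie\'n \cite{Kw74}. Being Gaussian, the series also converges in $L^1(\Omega;U)$.
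\end{proof}

\subsection{Compound Poisson processes}

Let $\lambda$ be a finite symmetric Borel measure on $U$ with $\int_U\norm u\,\lambda(\dd u)<\infty$. Let $N$ be a Poisson random measure on $(0,\infty)\times U$ with intensity $\dd s\otimes\lambda$, and define
$$ Z_\lambda(t):=\int_{(0,t]\times U}u\,N(\dd s,\dd u),\qquad \Phi_\lambda(t):=\frac{\E\norm{Z_\lambda(t)}}{\sqrt t},\qquad t>0. $$
We refer to $\lambda$ as the L\'evy measure of $Z_\lambda$. An atom at the origin is allowed and has no effect on the process. The function $\Phi_\lambda$ will be called the \emph{profile} of $\lambda$.

Adding L\'evy measures corresponds to adding independent processes. If $\lambda=\sum_k\lambda_k$ is a finite or countable sum of symmetric measures, then \eqref{eq.Jensen} and the triangle inequality give
\begin{align}\label{eq.profile}
 \sup_k\Phi_{\lambda_k}\le\Phi_\lambda\le\sum_k\Phi_{\lambda_k}
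 \qquad\text{and}\qquad
 \Phi_\lambda(t)\le\sqrt t\int_U\norm u\,\lambda(\dd u).
\end{align}
By \eqref{eq.Jensen}, the function $t\mapsto\E\norm{Z_\lambda(t)}$ is nondecreasing. Consequently,
\begin{align}\label{eq.interpolate}
 \tfrac12\Phi_\lambda(s)\le\Phi_\lambda(t)\le 2\Phi_\lambda(4s)\qquad\text{for }s\le t\le 4s.
\end{align}

We call $\lambda$ \emph{elementary} if it is carried by a finite-dimensional subspace and has a finite second moment. In this case $t^{-1/2}Z_\lambda(t)$ has the covariance $u^\ast\mapsto\int_U\pair u{u^\ast}^2\,\lambda(\dd u)$ for every $t$, and we put $\gamma(\lambda):=\gamma(Z_\lambda(1))$. The finite-dimensional CLT shows that
\begin{align}\label{eq.limit}
 \lim_{t\to\infty}\Phi_\lambda(t)=\gamma(\lambda).
\end{align}
In particular, the profile of an elementary measure is bounded.

For $a>0$ let $\lambda^{[a]}$ be $a^{-1}$ times the image of $\lambda$ under $u\mapsto\sqrt a\,u$. This is the L\'evy measure of the process $(\sqrt a\,Z_\lambda(t/a))_{t>0}$. For elementary $\lambda$ we thus have
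\begin{align}\label{eq.dilation}
 \Phi_{\lambda^{[a]}}(t)=\Phi_\lambda(t/a),\qquad \gamma(\lambda^{[a]})=\gamma(\lambda),\qquad \lambda^{[a]}(U)=\lambda(U)/a,
\end{align}
the covariances of $\lambda$ and $\lambda^{[a]}$ being equal.

\begin{lemma}\label{le.Poisson}
Suppose that $\lambda(U)\le1$, and let $X$ have the law $\lambda+(1-\lambda(U))\delta_0$. For every continuous seminorm $q$ and every $n\in\N$,
$$ \tfrac12\,\E\, q(S_n)\le\E\, q(Z_\lambda(n))\le 2\,\E\, q(S_n). $$
\end{lemma}

\begin{proof}
We may write $Z_\lambda(n)=\sum_{i=1}^n\sum_{j=1}^{N_i}X_{ij}$, where the $X_{ij}$ are copies of $X$, the $N_i$ are Poisson distributed with mean one, and all these variables are independent. The conditional expectation of this sum given $X_{11},\dots,X_{n1}$ equals $(1-e^{-1})\sum_{i=1}^nX_{i1}$. This proves the first inequality. The sequence $m\mapsto\E\, q(S_m)$ is nondecreasing and subadditive, so that $\E\, q(S_m)\le(1+m/n)\,\E\, q(S_n)$. Averaging over $m$ with respect to the Poisson distribution with mean $n$ gives the second inequality.
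\end{proof}

\section{The bounded central limit theorem and cotype $2$}

We begin by expressing the failure of cotype $2$ in terms of profiles.

\begin{lemma}\label{le.peak}
Suppose that $U$ does not have cotype $2$. For every $\eps>0$ there is an elementary measure $\lambda$ with $\Phi_\lambda(1)\ge1$ and $\gamma(\lambda)\le\eps$.
\end{lemma}

\begin{proof}
As \eqref{eq.cotype} fails, there are nonzero $x_1,\dots,x_m\in U$ with $\sum_i\norm{x_i}^2=1$ and $\E\norm{\sum_ig_ix_i}\le\eps/3$. Put $y_i:=3x_i/\norm{x_i}$ and
$$ \lambda:=\frac12\sum_{i=1}^m\norm{x_i}^2(\delta_{y_i}+\delta_{-y_i}). $$
This is a probability measure with the covariance of $3\sum_ig_ix_i$, so that $\gamma(\lambda)\le\eps$. With probability $e^{-1}$ the process $Z_\lambda$ jumps exactly once in $(0,1]$. Hence $\Phi_\lambda(1)\ge 3/e>1$.
\end{proof}

The profile in Lemma \ref{le.peak} may be very large at other times, and it may oscillate. The next lemma removes both difficulties. Its constant does not depend on $U$, $T$ or $\eps$.

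\begin{lemma}\label{le.plateau}
Suppose that $U$ does not have cotype $2$. For all $T\ge1$ and $\eps>0$ there is an elementary probability measure $\mu$ such that
\begin{enumerate}[\rm(i)]
 \item $\gamma(\mu)\le\eps$;
 \item $\int_U\norm u\,\mu(\dd u)\le48$, and $\Phi_\mu(t)\le48$ for all $t>0$;
 \item $\Phi_\mu(t)\ge1$ for all $t\in[1,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $L\in\N$ with $4^L\ge T$. By Lemma \ref{le.peak} there is an elementary measure $\lambda$ with $\Phi_\lambda(1)\ge1$ and $12\sqrt{2L}\,\gamma(\lambda)\le\eps$.

\smallskip
\emph{Step 1.} We first create a plateau by superposing shifts of $\lambda$. Let $(Y_j)_{j\in\Z}$ be independent, with $Y_j$ distributed as $2^{-j}Z_\lambda(4^j)$. For finite sets $I\subseteq\Z$ put
$$ h(I):=\E\Big\|\sum_{j\in I}Y_j\Big\|. $$
This set function is subadditive, and it is monotone by \eqref{eq.Jensen}. Let $M$ be the supremum of $h(I)$ over all sets $I$ of $L$ consecutive integers. We have
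$$ 1\le h(\{0\})\le M\le L\sup_{t>0}\Phi_\lambda(t)<\infty. $$
Choose $b\in\Z$ such that $I_0:=\{b-L+1,\dots,b\}$ satisfies $h(I_0)\ge M/2$, and define
$$ \nu:=\sum_{i=0}^{2L-1}\lambda^{[4^i]}. $$
All summands have the covariance of $\lambda$, so that $\gamma(\nu)=\sqrt{2L}\,\gamma(\lambda)$. For $l\in\Z$, the variable $2^{-l}Z_{\lambda^{[4^i]}}(4^l)$ is distributed as $Y_{l-i}$. Therefore
$$ \Phi_\nu(4^l)=h(\{l-2L+1,\dots,l\}). $$
The set on the right is the union of two sets of $L$ consecutive integers, and it contains $I_0$ whenever $b\le l\le b+L$. It follows that $\Phi_\nu(4^l)\le 2M$ for all $l$, and that $\Phi_\nu(4^l)\ge M/2$ for $b\le l\le b+L$. By \eqref{eq.interpolate},
$$ \Phi_\nu\le 4M\ \text{ on }(0,\infty),\qquad \Phi_\nu\ge M/4\ \text{ on }[4^b,4^{b+L}]. $$
Hence the compound Poisson process $W(t):=4M^{-1}2^{-b}Z_\nu(4^bt)$ satisfies
\begin{align}\label{eq.W}
 \E\norm{W(t)}\le16\sqrt t\ \text{ for }t\ge0,\qquad \E\norm{W(t)}\ge\sqrt t\ \text{ for }1\le t\le4^L.
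\end{align}
Since $M\ge1$, we also have $\gamma(W(1))\le4\sqrt{2L}\,\gamma(\lambda)$.

\smallskip
\emph{Step 2.} We have no control over the jump rate of $W$, nor over the decay of its profile as $t\downarrow0$. To obtain both, we use the increment of $W$ over a unit interval as a single jump. Let $\mu$ be the law of $3W(1)$. It is an elementary probability measure, and (i) holds by the choice of $\lambda$.

The first bound in (ii) is contained in \eqref{eq.W}. If $N_t$ is Poisson distributed with mean $t$ and independent of $W$, then $Z_\mu(t)$ is distributed as $3W(N_t)$. Thus
$$ \E\norm{Z_\mu(t)}\le48\,\E\sqrt{N_t}\le48\sqrt t, $$
which completes the proof of (ii). Finally, let $1\le t\le T$, and let $n\ge t/2$ be the integer part of $t$. The sum of $n$ independent random variables with law $\mu$ is distributed as $3W(n)$. Lemma \ref{le.Poisson} and \eqref{eq.W} give
$$ \E\norm{Z_\mu(t)}\ge\E\norm{Z_\mu(n)}\ge\tfrac32\,\E\norm{W(n)}\ge\tfrac32\sqrt{t/2}\ge\sqrt t. $$
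This proves (iii).
\end{proof}

We now join a sequence of plateaux. The case needed for the bounded CLT is $\omega\equiv1$.

\begin{theorem}\label{th.growth}
Suppose that $U$ does not have cotype $2$. Let $\omega\colon[1,\infty)\to[1,\infty)$ be a nondecreasing function such that, for some $\beta\in(0,\frac12)$,
\begin{align}\label{eq.omega}
 \omega(st)\le s^\beta\omega(t)\qquad\text{for all }s,t\ge1.
\end{align}
Put $a_n:=\sqrt n\,\omega(n)$. Then there is a symmetric pregaussian random variable $X$ in $U$ such that
\begin{align}\label{eq.growth}
 \sup_{n\in\N}\frac{\E\norm{S_n}}{a_n}<\infty
 \qquad\text{and}\qquad
 \inf_F\,\liminf_{n\to\infty}\frac{\E\, q_F(S_n)}{a_n}>0,
\end{align}
where $F$ ranges over the finite-dimensional subspaces of $U$. In particular, $(S_n/a_n)_{n\in\N}$ is bounded in probability and has no weakly convergent subsequence.
\end{theorem}

\begin{proof}
The last assertion follows from \eqref{eq.growth} and Lemma \ref{le.ui} with $\theta=\frac12+\beta$. In proving \eqref{eq.growth} we may assume that either $\omega\equiv1$, or $\omega$ is unbounded and $\omega(1)=1$.

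We will choose times $t_1<t_2<\cdots$ and weights $w_k\ge1$. Given $t_k$, $t_{k+1}$ and $w_k$, let $\mu_k$ be the measure of Lemma \ref{le.plateau} for $T=t_{k+1}/t_k$ and $\eps=2^{-k}/w_k$. Let $\lambda_k$ be the image of $\mu_k^{[t_k]}$ under $u\mapsto w_ku$. By \eqref{eq.profile} and \eqref{eq.dilation},
\begin{align}\label{eq.block-size}
 \lambda_k(U)=\frac1{t_k},\qquad \gamma(\lambda_k)\le2^{-k},\qquad \int_U\norm u\,\lambda_k(\dd u)\le\frac{48w_k}{\sqrt{t_k}},
\end{align}
and
\begin{align}\label{eq.block-profile}
 \Phi_{\lambda_k}(t)\le48w_k\min\big\{1,\sqrt{t/t_k}\big\}\ \text{ for }t>0,\qquad
 \Phi_{\lambda_k}\ge w_k\ \text{ on }[t_k,t_{k+1}].
\end{align}

If $\omega\equiv1$, we put $w_k:=1$, $t_1:=4$ and $t_2:=16$, and proceed recursively. Once $t_k$ and $t_{k+1}$ are known, we construct $\lambda_k$. Then we use \eqref{eq.limit} to choose $t_{k+2}\ge4t_{k+1}$ such that
\begin{align}\label{eq.decay}
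 \Phi_{\lambda_k}(t)\le2^{1-k}\qquad\text{for all }t\ge t_{k+2}.
\end{align}
In this way the plateau of $\lambda_{k+1}$ covers the whole descent of the profile of $\lambda_k$.

If $\omega$ is unbounded, we put $w_k:=2^k$. Monotonicity and \eqref{eq.omega} imply that $\omega$ is continuous, so we can choose $t_k$ with $\omega(t_k)=2^k$. By \eqref{eq.omega} we have $t_1\ge2^{1/\beta}$ and $t_{k+1}\ge2^{1/\beta}t_k$.

In both cases $t_k\ge4^k$, $w_{k+1}\le2w_k$, and $w_k\le\omega\le2w_k$ on $[t_k,t_{k+1}]$. Moreover,
\begin{align}\label{eq.geometric}
 \frac{w_{k+1}}{\sqrt{t_{k+1}}}\le\rho\,\frac{w_k}{\sqrt{t_k}},
\end{align}
where $\rho=\frac12$ in the first case and $\rho=2^{1-1/(2\beta)}<1$ in the second. Put
$$ \lambda:=\sum_{k=1}^\infty\lambda_k. $$
By \eqref{eq.block-size} and \eqref{eq.geometric}, this symmetric measure has mass at most one and a finite first moment. Let $X$ have the law $\lambda+(1-\lambda(U))\delta_0$. Independent centred Gaussian random variables with the covariances of the $\lambda_k$ form a series which converges in $L^1(\Omega;U)$, because $\sum_k\gamma(\lambda_k)\le1$. Its sum has the covariance of $X$, so $X$ is pregaussian.

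\smallskip
\emph{Upper bound.} Let $t\in[t_k,t_{k+1}]$. From \eqref{eq.block-profile} and \eqref{eq.geometric} we obtain
$$ \sum_{j>k}\Phi_{\lambda_j}(t)\le48\sqrt t\,\sum_{j>k}\frac{w_j}{\sqrt{t_j}}\le\frac{96\,w_k}{1-\rho}. $$
If $\omega$ is unbounded, then $\sum_{j\le k}\Phi_{\lambda_j}(t)\le48\sum_{j\le k}2^j\le96w_k$. If $\omega\equiv1$, then the terms with $j\le k-2$ add up to at most $2$ by \eqref{eq.decay}, and the terms with $j\in\{k-1,k\}$ add up to at most $96$. In either case \eqref{eq.profile} gives
$$ \Phi_\lambda(t)\le\Big(98+\frac{96}{1-\rho}\Big)\omega(t)\qquad\text{for all }t\ge t_1. $$
The profile is bounded on $(0,t_1]$ by \eqref{eq.profile}. The first part of \eqref{eq.growth} now follows from Lemma \ref{le.Poisson}.

\smallskip
\emph{Lower bound.} Fix a finite-dimensional subspace $F$, and let $n\in[t_k,t_{k+1}]$ be an integer. We apply Lemma \ref{le.Poisson}, then \eqref{eq.Jensen}, and then Lemma \ref{le.escape} with $Y=n^{-1/2}Z_{\lambda_k}(n)$. This yields
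\begin{align}\label{eq.lower}
 \frac{\E\, q_F(S_n)}{\sqrt n}
 \ge\frac{\E\, q_F(Z_\lambda(n))}{2\sqrt n}
 \ge\frac{\E\, q_F(Z_{\lambda_k}(n))}{2\sqrt n}
 \ge\frac{w_k-2^{-k}C_F}{6}.
\end{align}
As $\omega(n)\le2w_k$, the lower limit in \eqref{eq.growth} is at least $\frac1{12}$ for every $F$.
\end{proof}

We arrive at the characterisation announced in the introduction.

\begin{theorem}\label{th.main}
For a separable Banach space $U$ the following are equivalent:
\begin{enumerate}[\rm(a)]
 \item $U$ has cotype $2$;
 \item every random variable in $U$ which satisfies the bounded CLT satisfies the CLT;
 \item for every symmetric pregaussian random variable in $U$ which satisfies the bounded CLT, some subsequence of $(S_n/\sqrt n)_{n\in\N}$ converges weakly.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\implies$(b): This is the known implication. Since $U$ does not contain $c_0$, it follows from Lemma \ref{le.c0} and Theorem \ref{th.known}.

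(b)$\implies$(c): This is immediate.

(c)$\implies$(a): If $U$ does not have cotype $2$, then Theorem \ref{th.growth} with $\omega\equiv1$ provides a counterexample to (c).
\end{proof}

\begin{example}
In $\ell^p$ with $2<p<\infty$, which is the setting of \cite{PZ}, a counterexample to (c) can be written down explicitly. Let $(e_j)_{j\in\N}$ be the unit vectors, let
$$ \lambda:=\sum_{j=1}^\infty\frac1{4j^2}\big(\delta_{\sqrt j\,e_j}+\delta_{-\sqrt j\,e_j}\big), $$
and let $X$ be as in Lemma \ref{le.Poisson}. Its coordinates are uncorrelated with variances $1/(2j)$, so $X$ is pregaussian. By Rosenthal's inequality, the $p$-th moment of the $j$-th coordinate of $S_n$ is at most
$$ C_p\big((n/j)^{p/2}+nj^{p/2-2}\big), $$
and the sum of these quantities over $j\le n$ is $O(n^{p/2})$. The coordinates with $j>n$ contribute at most $n\sum_{j>n}j^{-3/2}\le 2\sqrt n$ to $\E\norm{S_n}$. Thus $X$ satisfies the bounded CLT. On the other hand, with probability bounded away from zero, exactly one of the $n$ summands is of the form $\pm\sqrt j\,e_j$ with $j>n$. On this event $S_n/\sqrt n$ has a coordinate of index greater than $n$ and modulus greater than one. Hence no subsequence is tight.
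\end{example}

\begin{example}\label{ex.type2}
By Kwapie\'n's theorem \cite{Kw72}, a space of type $2$ and cotype $2$ is isomorphic to a Hilbert space. Theorem \ref{th.main} thus shows that, among the spaces of type $2$, the equivalence of the bounded CLT and the CLT characterises Hilbert spaces up to isomorphism. For instance, it fails in
$$ U=\Big(\bigoplus_{k=1}^\infty\ell^{p_k}_{m_k}\Big)_{\ell^2},\qquad\text{where }2<p_k\le 3,\quad p_k\to2,\quad m_k^{1/2-1/p_k}\to\infty. $$
This space has cotype $q$ for every $q>2$, so it does not contain the spaces $\ell^p_m$ uniformly for any $p>2$.
\end{example}

\section{The bounded central limit theorem under moment conditions}

In a space of type $2$, every centred square integrable random variable satisfies the CLT, by the theorem of Hoffmann-J\o rgensen and Pisier \cite{HJP}. The counterexamples in the spaces of Example \ref{ex.type2} must therefore have an infinite second moment. In this section we examine how Theorem \ref{th.main} changes when integrability is assumed. We first show that no condition weaker than the second moment has any effect.

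\begin{theorem}\label{th.subquadratic}
Let $\psi\colon[0,\infty)\to[0,\infty)$ be nondecreasing, with $\psi(r)/r^2\to0$ as $r\to\infty$. The bounded CLT implies the CLT for all random variables $X$ in $U$ with $\E\,\psi(\norm X)<\infty$ if and only if $U$ has cotype $2$.
\end{theorem}

\begin{proof}
`If': This is contained in Theorem \ref{th.main}.

\smallskip
`Only if': Suppose that $U$ does not have cotype $2$. We may assume that $\psi$ vanishes on $[0,1]$, so that $\psi(r)\le Cr^2$ for all $r$. Let $\mu_k$ be the measure of Lemma \ref{le.plateau} for $T=1$ and $\eps=2^{-k}$. By dominated convergence,
$$ \int_U\psi(\norm u)\,\mu_k^{[a]}(\dd u)=\frac1a\int_U\psi(\sqrt a\,\norm u)\,\mu_k(\dd u)\to0\qquad\text{as }a\to\infty. $$
Using this and \eqref{eq.limit}, we can choose integers $t_k$ recursively, with $t_1\ge4$ and $t_{k+1}\ge4t_k$, such that the measures $\lambda_k:=\mu_k^{[t_k]}$ satisfy
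$$ \int_U\psi(\norm u)\,\lambda_k(\dd u)\le2^{-k}\qquad\text{and}\qquad\Phi_{\lambda_k}(t)\le2^{1-k}\ \text{ for }t\ge t_{k+1}. $$
Put $\lambda:=\sum_k\lambda_k$. This measure has mass at most one and a finite first moment. Let $X$ be as in Lemma \ref{le.Poisson}; then $\E\,\psi(\norm X)\le1$. For $t\in[t_k,t_{k+1}]$ we treat the indices $j<k$, $j=k$ and $j>k$ separately and find
$$ \Phi_\lambda(t)\le2+48+48\sum_{j>k}\sqrt{t/t_j}\le146. $$
Thus $X$ satisfies the bounded CLT. Since $\Phi_{\lambda_k}(t_k)\ge1$, the estimate \eqref{eq.lower} holds with $n=t_k$ and $w_k=1$. By Lemma \ref{le.ui}, $X$ does not satisfy the CLT.
\end{proof}

From the second moment onwards the class of spaces becomes larger. It turns out that the bounded CLT is then a sufficient condition for the CLT in exactly the same spaces as the pregaussian property. The relation between the latter property and inequalities of Rosenthal type is classical; see Ledoux \cite{Ledoux} and \cite[Section 10.2]{LT}. The new point in the following theorem is the equivalence with (a).

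\begin{theorem}\label{th.moments}
For $2\le p<\infty$ the following are equivalent:
\begin{enumerate}[\rm(a)]
 \item every $X\in L^p(\Omega;U)$ which satisfies the bounded CLT satisfies the CLT;
 \item every pregaussian $X\in L^p(\Omega;U)$ satisfies the CLT;
 \item there is a constant $C$ such that every centred simple random variable $Y$ in $U$ satisfies
 \begin{align}\label{eq.Rosenthal}
  \clt Y\le C\big(\gamma(Y)+(\E\norm Y^p)^{1/p}\big).
 \end{align}
\end{enumerate}
\end{theorem}

\begin{proof}
(c)$\implies$(b): Let $X\in L^p(\Omega;U)$ be pregaussian, and let $X^{(m)}$ be as in Subsection \ref{ss.pregaussian}. Then $X^{(m)}\to X$ in $L^p(\Omega;U)$, and $\gamma(X^{(l)}-X^{(m)})\to0$ as $l,m\to\infty$ by \eqref{eq.martingale}. It follows from \eqref{eq.Rosenthal} that
$$ \clt{X-X^{(m)}}\le\liminf_{l\to\infty}\clt{X^{(l)}-X^{(m)}}\to0\qquad\text{as }m\to\infty. $$
Each $X^{(m)}$ satisfies the CLT. The laws of $S_n(X)/\sqrt n$ therefore form a Cauchy sequence in the bounded Lipschitz metric, and $X$ satisfies the CLT.

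\smallskip
(c)$\implies$(a): In view of Lemma \ref{le.c0} and the preceding implication, it suffices to show that \eqref{eq.Rosenthal} fails in $c_0$. Fix $n\in\N$ and $r\in(0,\frac12)$, and put $m:=\lceil r^{-n}\rceil$. Let the first $m$ coordinates of $Y$ be independent, each taking the values $1$, $-1$ and $0$ with probabilities $r$, $r$ and $1-2r$. Let the other coordinates vanish. Then $\norm Y\le1$ and
$$ \PP(\norm{S_n(Y)}=n)\ge1-(1-r^n)^m\ge\tfrac12, $$
so that $\clt Y\ge\frac12\sqrt n$. On the other hand, $\gamma(Y)\le2\sqrt{r\log(2m)}$, which tends to zero as $r\downarrow0$. Since $n$ is arbitrary, \eqref{eq.Rosenthal} cannot hold in $c_0$.

\smallskip
(a)$\implies$(c) and (b)$\implies$(c): Suppose that (c) fails. We construct one random variable which contradicts both (a) and (b). Subtracting an independent copy from $Y$ does not decrease the left-hand side of \eqref{eq.Rosenthal} and at most doubles the right-hand side. Hence, for every $\delta>0$, there is a symmetric simple random variable $Y$ with
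$$ \clt Y=1\qquad\text{and}\qquad\gamma(Y)+(\E\norm Y^p)^{1/p}\le\delta. $$
The sequence $\varphi_Y(n):=n^{-1/2}\E\norm{S_n(Y)}$ is bounded by $\delta\sqrt n$ and converges to $\gamma(Y)$.

Put $m_0:=1$. Given $m_{k-1}$, choose such a random variable $Y_k$ for $\delta=2^{-k}/\sqrt{m_{k-1}}$. Then choose an integer $m_k>m_{k-1}$ so large that
\begin{align}\label{eq.humps}
 \varphi_{Y_k}(n)\le2^{1-k}\qquad\text{for all }n\notin(m_{k-1},m_k].
\end{align}
We take the $Y_k$ to be independent. The series $X:=\sum_kY_k$ converges in $L^p(\Omega;U)$, and $X$ is symmetric. It is pregaussian because $\sum_k\gamma(Y_k)\le1$. The intervals in \eqref{eq.humps} are disjoint, so that
$$ \clt X\le\sup_{n\in\N}\sum_{k=1}^\infty\varphi_{Y_k}(n)\le3. $$
For $k\ge3$ there is an integer $n_k\in(m_{k-1},m_k]$ with $\varphi_{Y_k}(n_k)\ge\frac12$. By \eqref{eq.Jensen} and Lemma \ref{le.escape}, every finite-dimensional subspace $F$ satisfies
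$$ \frac{\E\, q_F(S_{n_k}(X))}{\sqrt{n_k}}\ge\frac{\E\, q_F(S_{n_k}(Y_k))}{\sqrt{n_k}}\ge\frac16-\frac{2^{-k}C_F}{3}. $$
Lemma \ref{le.ui} shows that $X$ does not satisfy the CLT.
\end{proof}

\begin{example}
Condition (b) of Theorem \ref{th.moments} holds in spaces of type $2$ by \cite{HJP} and in spaces of cotype $2$ by Theorem \ref{th.known}. It is preserved under finite direct sums. In $\ell^1\oplus\ell^4$, which has neither type $2$ nor cotype $2$, the bounded CLT therefore implies the CLT for square integrable random variables. By Theorem \ref{th.subquadratic}, the function $r^2$ cannot be replaced here by any nondecreasing function of smaller order.
\end{example}

\section{Outlook}

Theorems \ref{th.main} and \ref{th.subquadratic} describe the relevant class of spaces by a classical geometric property. Theorem \ref{th.moments} describes it by the inequality \eqref{eq.Rosenthal}, which involves only the finite-dimensional subspaces of $U$. We do not have a description of this class in terms of Rademacher or Gaussian averages alone, and we do not know whether it depends on $p\in[2,\infty)$. The dilations \eqref{eq.dilation} preserve the second moment of a L\'evy measure but not its higher moments, which suggests that the case $p=2$ may have to be treated separately.

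\end{document}
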